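# Stability and Graviton Spectrum of AdS Branes in a Bulk with Positive Dilaton Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the AdS₄ branes of positive tension in five-dimensional dilaton gravity with a non-negative bulk potential, and decide their linear stability. No reflection symmetry is assumed and the back reaction is treated exactly. For a potential $\Lambda e^{a\phi}$ with $|a|\le 8/3$ and a tension $Ve^{b\phi}$, the brane is stable if and only if $|b|>4/3$. In that case every scalar mode has $m^2>12|\lambda|$, where $|\lambda|^{-1/2}$ is the AdS radius. Otherwise exactly one mode violates the Breitenlohner–Freedman bound. A massless graviton is localized, and its $n$-th excitation has $m_n^2>9n(n+1)|\lambda|$. The constants $12$, $9n(n+1)$ and $8/3$ are optimal. The results hold for every potential whose logarithmic slope is at most $8/3$ in absolute value.

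## 1. Introduction

A brane of positive tension can trap gravity in a warped bulk [1]. For an AdS₄ brane in AdS₅ the trapping is only local, and the graviton becomes massive [2]. A bulk dilaton changes this, because the fifth dimension can then end at a finite distance. Curved branes of this kind were studied without a bulk potential by Kachru, Schulz and Silverstein [3], and the coupling $|b|=4/3$ is already special in their matching conditions.

Chang, Chen, Huang and Wen [4] proposed that a dilaton with positive potential $\Lambda e^{-2\phi}$ supports a stable AdS₄ brane with localized gravity. They obtained a relation between the bulk and brane cosmological constants. Their configuration satisfies the field equations only approximately, for fitted parameters, and only tensor perturbations were examined.

The phase plane of dilatonic walls has since been described in [5], and curved branes in holographic models were constructed in [6]. For flat branes on an interval, stability criteria are given in [7, 8]. Frolov and Kofman [9] derived the scalar equations for curved orbifold branes. For infinitely stiff brane potentials their argument, continued to AdS₄, gives $m^2\ge4|\lambda|$. Smooth AdS-sliced walls were analysed in [10, 11]. General bounds on graviton masses, in terms of the diameter or the Cheeger constants of the internal space, were proved in [12]. To our knowledge, none of these works decides which branes of the model [4] are stable.

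In this paper we answer that question for a class of models containing [4]. The bulk potential $U(\phi)$ is positive or identically zero, and the tension $T(\phi)$ is positive. Put $\beta=3T_\phi/4T$, evaluated on the brane. We find all solutions with one AdS₄ brane; none has $|\beta|=1$. Suppose that

$$|U_\phi|\le\tfrac83U\quad\text{for all }\phi,\qquad(\beta^2-1)(\ln T)_{\phi\phi}\ge0\quad\text{on the brane}.\tag{1}$$

The second condition is automatic for an exponential tension. For every solution, symmetric or not, we prove the following.

1. If $|\beta|>1$, all scalar modes have $m^2>12|\lambda|$.
2. If $|\beta|<1$, exactly one scalar mode has $m^2<-\frac94|\lambda|$, below the Breitenlohner–Freedman (BF) bound [13]. All others have $m^2>4|\lambda|$.
3. There is a normalizable massless graviton, and the massive ones obey $m_n^2>9n(n+1)|\lambda|$.

Section 2 gives the field equations. In section 3 we solve the matching conditions and relate the two cosmological constants. Section 4 treats the gravitons. Section 5 reduces the scalar perturbations to a self-adjoint problem, and section 6 proves the stability criterion and its optimality. Section 7 concerns the vacuum energy, and section 8 contains some remarks.

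## 2. The Model and Its Field Equations

We use the normalization of [4],

$$S=\frac{M^3}{2}\left\{\int d^5x\sqrt{-G}\Big[R-\frac43(\nabla\phi)^2-2U(\phi)\Big]-2\int d^4x\sqrt{-g_{\rm ind}}\;T(\phi)\right\}.\tag{2}$$

The functions $U$ and $T>0$ are smooth. Either $U\equiv0$, or $U>0$ with $U_\phi/U$ bounded. Condition (1) is not needed before section 6. We call $U=\Lambda e^{a\phi}$, $T=Ve^{b\phi}$ with $\Lambda,V>0$ the exponential model. It has $\beta=3b/4$.

The background is

$$ds^2=e^{2A(z)}\left(g_{\mu\nu}dx^\mu dx^\nu+dz^2\right),\qquad\phi=\phi(z),$$

where $g$ is AdS₄ with $R_{\mu\nu}=3\lambda g_{\mu\nu}$ and $\lambda<0$. The brane lies at $z=0$, where $A=0$ and $\phi=\phi_0$. We write $U_0=U(\phi_0)$, and from now on $T$ and its derivatives are evaluated at $\phi_0$. With $w=e^{3A}$, the bulk equations are

$$\phi'^2-9A'^2=\rho^2\equiv9|\lambda|+\tfrac32Ue^{2A},\tag{3}$$

$$\phi''+3A'\phi'=\tfrac34e^{2A}U_\phi,\qquad w''=-\left(9|\lambda|+2Ue^{2A}\right)w.\tag{4}$$

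With $[f]=f(0^+)-f(0^-)$, the matching conditions read

$$3[A']=-T,\qquad[\phi']=\beta T.\tag{5}$$

By (3), $\phi'$ never vanishes. On each side we can therefore use $\tau=|\phi-\phi_0|$ as a coordinate, and a dot denotes $d/d\tau$. Define

$$p=|\phi'|,\qquad v=3\dot A=\tanh\eta,\qquad u=\frac{3Ue^{2A}}{2\rho^2},\qquad\gamma=\frac{3\dot U}{8U},$$

$$\omega=u(1-v^2),\qquad\zeta=(1-u)(1-v^2)=\frac{9|\lambda|}{p^2},$$

with $\gamma=0$ if $U\equiv0$. Then $p=\rho\cosh\eta$, $0\le u<1$ and $v^2+\omega+\zeta=1$. The first condition in (1) gives $|\gamma|\le1$. From (4),

$$\frac{\dot p}{p}=-v+\frac43\gamma\omega,\qquad\dot v=-\zeta-\frac43\omega(1+\gamma v),\qquad\dot\omega=\frac83\omega(\gamma+v-\gamma\omega).\tag{6}$$

## 3. Solutions and the Relation between the Cosmological Constants

Equations (3) and (4) are equivalent to

$$\dot A=\tfrac13\tanh\eta,\qquad\dot\eta=-(1-u)-\tfrac43u(1+\gamma v),\qquad d|z|=\frac{d\tau}{\rho\cosh\eta}.\tag{7}$$

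The first two right-hand sides are smooth and bounded. Every initial value of $\eta$ thus gives a unique solution on $0\le\tau<\infty$.

Since $w>0$ and $w''\le-9|\lambda|w$, the range of $z$ is finite, and the concave function $w$ has a limit at its end. This limit is zero. Otherwise $\ln w=\int v\,d\tau$ would converge, and $v\to0$ because $\dot v$ is bounded. But then (7) gives $\dot\eta\le-1$ at large $\tau$, a contradiction. By concavity $|w'|$ stays away from zero near the end, and $p>|w'|/w$. Hence

$$w\to0,\qquad p\to\infty\qquad(\tau\to\infty).\tag{8}$$

Each side therefore ends at a finite distance, where $(\nabla\phi)^2$ and the Ricci curvature diverge. This is what the sum rules of [14] lead one to expect.

We turn to the brane. Let $s_\pm$ be the sign of $\phi-\phi_0$ on the two sides, and write the initial values as $\eta_\pm=-\sigma\pm\delta$, with $c_\pm=\cosh\eta_\pm$. In formulas referring to the brane, $\rho$ and $u$ take their values there. Conditions (5) become

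$$T=2\rho\sinh\sigma\cosh\delta,\qquad\beta T=\rho\,(s_+c_++s_-c_-).\tag{9}$$

Thus $\sigma>0$, and there are two possibilities.

*Type I:* $s_+=s_-$, so the dilaton has an extremum on the brane. Then

$$\beta=s_+\coth\sigma,\qquad U_0=6\lambda+\frac{(\beta^2-1)T^2}{6\cosh^2\delta}.\tag{10}$$

*Type II:* $s_+=-s_-$, so the dilaton is monotonic. Then

$$\beta=-s_+\tanh\delta,\qquad U_0=6\lambda+\frac{(1-\beta^2)T^2}{6\sinh^2\sigma}.\tag{11}$$

This completes the classification. Given $\phi_0$ and $\lambda<0$, there is at most one solution up to $z\to-z$. For $|\beta|<1$ it always exists, and for $|\beta|=1$ it never does. For $|\beta|>1$ it exists exactly when $6U_0+36|\lambda|\le(\beta^2-1)T^2$, and it is reflection symmetric exactly when equality holds.

For $\phi_0=0$ and $b=-4/(9\alpha)$, the symmetric case of (10) is the relation found in [4]. That relation is therefore exact. The accompanying ansatz $A=\alpha\phi$ cannot be exact: it makes $v$ constant, whereas (6) gives $\dot v<0$ for $|a|\le8/3$.

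For $a=-2/3$, $b<-4/3$ and $\phi_0=0$, the symmetric solution is elementary. On each side,

$$ds^2=e^{2\phi/3}\Big(r^2g_{\mu\nu}dx^\mu dx^\nu+\frac{dr^2}{f}\Big),\qquad e^{2\phi}=\frac{f(r)}{f(1)},\qquad f=\lambda-\frac{\Lambda r^2}{10}+\frac{q}{r^3}.$$

Here $q$ is fixed by $f(1)=(|\beta|-1)^2V^2/36$, and $r$ runs from $1$ to the zero of $f$. The six-dimensional metric $e^{-2\phi/3}ds^2+e^{2\phi}d\theta^2$ is a familiar continuation of Schwarzschild–de Sitter space, and it closes smoothly for a suitable period of $\theta$. In this example the singularities come only from dimensional reduction, as in [15].

## 4. Localization of Gravity and the Graviton Tower

The propagating perturbations consist of a transverse traceless tensor and one scalar, and there are no massive vectors [11]. At $m^2=0$ and $m^2=4|\lambda|$ the derivatives of a scalar harmonic form vector or tensor harmonics, which we count in those sectors.

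A tensor perturbation of $g_{\mu\nu}$ with profile $h(z)$ and Fierz–Pauli mass $m$ obeys $(wh')'+m^2wh=0$, with $h$ and $h'$ continuous at the brane. Introduce the coordinate $y=\int_0^zw\,dz$. It ranges over a finite interval $(-y_-,y_+)$ of length $\ell$, and the equation becomes

$$-\partial_y(w^2\partial_yh)=m^2h.$$

At the ends we impose the usual no-flux condition. That is, the spectrum is defined by the quotient $\int w^2h_y^2\,dy\big/\int h^2dy$ on all functions for which both integrals are finite. The constant function is a normalizable massless graviton, and the four-dimensional Planck mass is $M_4^2=M^3\ell$.

In this coordinate (4) and (5) give

$$-\partial_y^2(w^2)=18|\lambda|+4Ue^{2A}+2T\delta(y),$$

and $w^2$ vanishes at both ends by (8). Let $\mathcal G(y,y')\ge0$ be the Dirichlet Green function of $-\partial_y^2$, and put $P=(y+y_-)(y_+-y)$. Then

$$w^2=9|\lambda|P+4\int\mathcal G(y,y')\,Ue^{2A}\,dy'+2T\,\mathcal G(y,0).\tag{12}$$

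For $y>0$ one has $\mathcal G(y,0)=y_-(y_+-y)/\ell$, and similarly for $y<0$. Therefore

$$\frac{\min y_\pm}{\ell^2}\,P\le\mathcal G(y,0)\le\frac P\ell.$$

The Legendre operator $-\partial_yP\partial_y$ has eigenvalues $n(n+1)$ on an interval of any length. By the min–max principle the graviton spectrum is discrete, and

$$m_n^2\ge n(n+1)\Big(9|\lambda|+2U_*+\frac{2T\min y_\pm}{\ell^2}\Big),\qquad U_*=\inf\,Ue^{2A}.\tag{13}$$

This proves statement 3 of the introduction. For $n=1$ the curvature term is a weighted Lichnerowicz bound. The comparison of whole spectra through a measure-preserving map follows the idea of [16].

For a symmetric brane, (12) at $y=0$ gives $1>T\ell/2$. Hence

$$\ell<\frac2T,\qquad m_n^2>n(n+1)\Big(9|\lambda|+2U_*+\frac{T^2}2\Big)\quad(n\ge1).\tag{14}$$

The coefficient $9n(n+1)$ is optimal for every $n$. To see this, take a symmetric brane with $U=\Lambda$ constant. Then $A\le0$, so (12) gives $w^2\le(9|\lambda|+2\Lambda+2T/\ell)P$. Let $\Lambda\to0$ and $|\beta|\to\infty$ at fixed $\lambda$, so that $T\to0$ by (10). The same inequality at $y=0$ keeps $\ell$ away from zero. Thus $m_n^2\to9n(n+1)|\lambda|$.

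## 5. Scalar Perturbations and Matching Conditions

On each side we use the longitudinal gauge,

$$ds^2=e^{2A}\left[(1+2\Psi)g_{\mu\nu}dx^\mu dx^\nu+(1-4\Psi)dz^2\right],\qquad\delta\phi=-\phi'X.$$

All perturbations are proportional to a harmonic with $\Box_g=m^2$. Put

$$\mu=m^2-4|\lambda|,\qquad\epsilon=\tfrac49\phi'^2=A'^2-A''-\lambda.$$

The linearized Einstein equations are

$$(e^{2A}\Psi)'=e^{2A}\epsilon X,\qquad(e^AX)'=e^A\Big(2-\frac\mu\epsilon\Big)\Psi.\tag{15}$$

These are Eqs. (8) of [9] in our normalization, with $H^2$ replaced by $\lambda$.

Without an orbifold identification the brane can bend. Let $\xi_\pm$ be its displacement as seen from the two sides. The traceless part of the Israel condition gives $\xi_+=\xi_-\equiv\xi$. Continuity of the induced metric and of the dilaton requires $[\Psi+A'\xi]=0$ and $[\phi'(\xi-X)]=0$. Calling $\chi$ the dilaton perturbation on the brane, we have

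$$\xi=\frac{3[\Psi]}T,\qquad X_\pm=\xi-\frac{\chi}{\phi'_\pm}.\tag{16}$$

The trace of the Israel condition is $[\epsilon(X-\xi)]=-T_\phi\chi/3$, which follows from (5) and (16). The remaining condition is

$$\left[\delta\phi'+2\Psi\phi'+(\phi''-A'\phi')\xi\right]=\tfrac34T_{\phi\phi}\,\chi.$$

By (15), the expression in brackets equals $(\phi''/\phi'-A')\chi+9\mu\Psi/4\phi'$. Using (4) and (5), we find

$$\frac94\mu\Big[\frac\Psi{\phi'}\Big]=C\chi,\qquad C=\frac34T_{\phi\phi}-\frac43T-\frac34U_\phi\Big[\frac1{\phi'}\Big].\tag{17}$$

We assume $C\neq0$, which will be checked in every case used below.

Define two quadratic forms on functions $\Psi$ that may jump at the brane, with $X$ given by the first equation of (15):

$$Q=\int w\left(\epsilon X^2+2\Psi^2\right)dz+\frac3T[\Psi]^2,\qquad N=\int\frac{w\Psi^2}{\epsilon}\,dz+\frac9{4C}\Big[\frac\Psi{\phi'}\Big]^2.\tag{18}$$

Since $\epsilon X^2=\frac49\delta\phi^2$, finiteness of $Q$ is the ordinary normalizability of the metric and dilaton perturbations. We impose nothing else at the singularities. Let $\mathcal H$ be the Hilbert space with squared norm $Q$. In terms of $Y=e^{2A}\Psi$, each side contributes to $Q-\mu N$ the integral

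$$\int_0^\infty\frac{e^{-A}}{4p}\Big\{9\dot Y^2+\Big(8-\frac{9\mu}{p^2}\Big)Y^2\Big\}d\tau.\tag{19}$$

Two facts follow. First, functions vanishing near the ends are dense in $\mathcal H$, because the error made by a cutoff of unit width in $\tau$ is bounded by a multiple of the tail of $Q$. Second, $N$ is compact relative to $Q$. This follows from Rellich's theorem on bounded intervals and from $p\to\infty$ in the tails.

For a solution of (15) and a test function $\tilde\Psi$,

$$(w\tilde\Psi X)'=w\epsilon\tilde XX+w(2-\mu/\epsilon)\tilde\Psi\Psi.$$

Integrating and using (16) and (17), we obtain

$$Q(\tilde\Psi,\Psi)=\mu\,N(\tilde\Psi,\Psi)\qquad\text{for all }\tilde\Psi\in\mathcal H.\tag{20}$$

Conversely, (20) implies (15)–(17), since $\tilde\Psi(0^\pm)$ are arbitrary. Related variational formulas appear in [8, 9].

The numbers $1/\mu$ are thus the eigenvalues of the compact self-adjoint operator representing $N$ on $\mathcal H$. This operator has no kernel, as test functions supported away from the brane show. The spectrum is therefore real and discrete, and the modes are complete.

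If $C>0$, then $N$ is positive. If $C<0$, then $N$ is positive on the hyperplane $[\Psi/\phi']=0$, and negative on a function sharply peaked on one side of the brane. We conclude that

$$\begin{aligned}C>0&:\quad\text{all modes have }\mu>0,\\ C<0&:\quad\text{one mode has }\mu<0\text{ and all others have }\mu>0.\end{aligned}\tag{21}$$

## 6. Stability of the Brane

In AdS₄ a negative $\mu$ need not be an instability, since the BF bound is $\mu\ge-\frac{25}4|\lambda|$. We therefore need both the sign of $C$ and an estimate of the eigenvalues.

From (9), $[1/\phi']=s_+s_-\beta T/(\rho^2c_+c_-)$. Substitution in (17) gives

$$C=\frac43T(\beta^2-1)(1-\gamma_0u\nu)+\frac34T(\ln T)_{\phi\phi},\tag{22}$$

where

$$\gamma_0=\frac38\,\mathrm{sgn}(\beta)\,\frac{U_\phi}{U}\Big|_{\phi_0},\qquad\nu=\frac{|\beta|}{|\beta^2-1|\,c_+c_-}.$$

Since $c_+c_-=\cosh^2\sigma+\sinh^2\delta=\sinh^2\sigma+\cosh^2\delta$, we have

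$$\text{type I:}\ \ \nu=-\frac{v_++v_-}2\le\frac1{|\beta|},\qquad\text{type II:}\ \ \nu=\frac{|\sinh\delta|\cosh\delta}{c_+c_-}\le|\beta|.\tag{23}$$

In both cases $0\le\nu<1$. Under condition (1) it follows that

$$\mathrm{sgn}\,C=\mathrm{sgn}(\beta^2-1),\qquad|C|\ge\tfrac43T\,|\beta^2-1|\,(1-u\nu).\tag{24}$$

To estimate the eigenvalues we complete the square in (19), in the manner of Picone's identity. Let $\kappa(\tau)$ be any smooth function on each side, let $\mu$ be a trial value, and put $E_\pm=\Psi_\pm/p_\pm$. Add and subtract the derivative of $3\kappa e^{-A}Y^2/4p$, and use (6). For $\Psi$ vanishing near the ends, the result is

$$Q-\mu N=B+\sum_\pm\int_0^\infty\frac{e^{-A}}{4p}\left\{(3\dot Y+\kappa Y)^2+DY^2\right\}d\tau,\tag{25}$$

where

$$D=8-\frac{9\mu}{p^2}-\kappa^2+3\dot\kappa+2v\kappa-4\gamma\omega\kappa,\tag{26}$$

$$B=\frac34\sum_\pm\kappa_\pm p_\pm E_\pm^2+\frac3T(p_+E_+-p_-E_-)^2-\frac{9\mu}{4C}(E_++s_+s_-E_-)^2.\tag{27}$$

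Suppose that $D>0$ and $B\ge0$. By density and Fatou's lemma, $Q-\mu N>0$ on every non-zero element of $\mathcal H$. For a mode with eigenvalue $\mu_n$ this says $\mu/\mu_n<1$. Thus no eigenvalue lies between $0$ and $\mu$, the value $\mu$ included. If only $D\ge0$, we get $\mu/\mu_n\le1$. It remains to choose $\kappa$.

**The case $|\beta|>1$.** Assume (1), and take

$$\mu=8|\lambda|,\qquad\kappa=1-v-\frac\omega2.$$

Then $9\mu/p^2=8\zeta$. Inserting (6) in (26) and using $\zeta=1-v^2-\omega$, we find

$$D=2(1+v)^2+\omega(10-6v)-\frac{\omega^2}4-\gamma\omega(8-8v-6\omega).$$

This is linear in $\gamma$, so it suffices to check the extreme values:

$$D|_{\gamma=1}=2(1+v)^2+2\omega(1+v)+\tfrac{23}4\omega^2,$$

$$D|_{\gamma=-1}=2(1+v)^2+\omega\left(18-14v-\tfrac{25}4\omega\right).$$

Both are positive, the second because $\omega\le1-v^2\le2(1-v)$.

On the brane, $\kappa_\pm p_\pm=\rho e^{-\eta_\pm}\{1-u(1+v_\pm)/2\}$. By (23), the two positive numbers $(1+v_\pm)/2$ add up to $1-\nu$. The factor in braces is therefore at least

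$$1-u(1-\nu)\ge\frac{1-u}{1-u\nu},$$

where we used $(1-u+u\nu)(1-u\nu)=1-u+u^2\nu(1-\nu)$. The Cauchy–Schwarz inequality gives

$$\sum_\pm e^{-\eta_\pm}E_\pm^2\ge\frac{e^\sigma}{2\cosh\delta}(E_++E_-)^2\ge\frac{\sinh\sigma}{\cosh\delta}(E_++E_-)^2.$$

On the other hand, (9), (24) and $\beta^2-1=1/\sinh^2\sigma$ give

$$\frac{9\mu}{4C}=\frac{2(1-u)\rho^2}{C}\le\frac34\,\rho\,\frac{\sinh\sigma}{\cosh\delta}\,\frac{1-u}{1-u\nu}.$$

The first term of (27) dominates the last, so $B\ge0$. Together with (21), this shows that every eigenvalue exceeds $8|\lambda|$. Hence

$$m^2>12|\lambda|\tag{28}$$

for all scalar modes, which is statement 1.

**The case $|\beta|<1$.** Assume (1) again, and take

$$\mu=-\frac{25}4|\lambda|,\qquad\kappa=k(1+v),\qquad k=\frac{25}{32}.$$

Now $-9\mu/p^2=8k\zeta$. With $j=1+v\in(0,2)$, (26) becomes

$$D=8+5k\zeta-k^2j^2+2kj(j-1)-4k\omega\{1+\gamma(2j-1)\}.$$

For $j\le\frac12$ we have $\omega\le\frac34$, and the braces are at most $2$. Thus $D\ge8-k^2/4-k/2-6k>0$.

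For $j\ge\frac12$ we have $\omega\le j(2-j)$, and the braces are at most $2j$. Using $2j\le\frac54+\frac45j^2$, we obtain

$$\frac Dk\ge\frac8k-2j-(14+k)j^2+8j^3\ge8.99-15.6\,j^2+8j^3.$$

On $j>0$ the last polynomial is smallest at $j=1.3$, where it equals $0.202$. So $D>0$ everywhere.

On the brane, $\kappa_\pm p_\pm=k\rho e^{\eta_\pm}$. From (24) and $1-\beta^2=1/\cosh^2\delta$,

$$\frac{9\mu}{4C}=\frac{2k(1-u)\rho^2}{|C|}\le\frac{3k\rho^2}{2T}\cosh^2\delta.$$

Lower the coefficient $3/T$ in (27) to $3k/2T$, and use (9). This gives

$$\begin{aligned}\frac{2T}{3k\rho^2}B&\ge\sinh\sigma\cosh\delta\sum_\pm e^{\eta_\pm}E_\pm^2+(c_+E_+-c_-E_-)^2-\cosh^2\!\delta\,(E_+-E_-)^2\\&=\sinh\sigma\left(e^{-\delta}c_+E_+^2+e^{\delta}c_-E_-^2-2\sinh\sigma\,E_+E_-\right).\end{aligned}$$

The last form is positive because $c_+c_->\sinh^2\sigma$. By (21) there is exactly one negative eigenvalue, and we have shown that it is not in $[-\frac{25}4|\lambda|,0)$. Its mass therefore satisfies

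$$m^2<-\tfrac94|\lambda|.\tag{29}$$

This is statement 2. Under condition (1), the brane is stable if and only if $|\beta|>1$.

**The lightest scalar of a symmetric brane.** In the exponential model with $\delta=0$, we have $p_\pm=|\beta|T/2$, $v_\pm=-1/|\beta|$ and $\gamma_0\nu=a/2b$. Define

$$\mu_b\equiv\frac{CT}6=8|\lambda|+\frac43\Big(1-\frac a{2b}\Big)U_0.$$

Let $|a|\le8/3$. The choice $\kappa=-2v$ gives

$$D=\frac9{p^2}\Big\{14|\lambda|+\frac83(1+\gamma v)Ue^{2A}-\mu\Big\},\qquad B\ge\frac{3T}8\Big(1-\frac\mu{\mu_b}\Big)(E_++E_-)^2.$$

For an upper bound we use the trial function $\Psi=1$, for which $\epsilon X^2=v^2$. It has $Q<3\ell<6/T$ by (14), and $N>36/(C\beta^2T^2)$. The lightest scalar mass $m_s$ thus obeys

$$\min\Big\{\mu_b,\ 14|\lambda|+\Big(\frac83-|a|\Big)U_*\Big\}\le m_s^2-4|\lambda|<\beta^2\mu_b.\tag{30}$$

As $|\beta|\to1$ and $U_0/|\lambda|\to0$, with $V$ fixed by (10), we get $m_s^2/|\lambda|\to12$. The constant in (28) is therefore optimal.

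**Steeper potentials.** Consider the exponential model with $|b|>4/3$ and arbitrary $a$. Here $\gamma_0=|\beta|a/2b$. If $a/b\le2$, then (22) and (23) give $C>0$, so every solution is stable.

If $a/b>2$, a symmetric brane with small $|\lambda|/U_0$ has $\mu_b<0$, and hence $C<0$. In this case $\gamma=3|a|/8>1$. Take $\kappa=1/\gamma$ and $\mu=(b/a)\mu_b$. Then $D\ge8-1-2-4>0$. Also $\kappa_\pm p_\pm=bT/a$ and $9\mu/4C=3bT/8a$, so $B\ge0$. One mode therefore has

$$m^2<4|\lambda|+\frac ba\mu_b,$$

which violates the BF bound once $|\lambda|/U_0$ is small enough. So for $|b|>4/3$, the branes are stable for all values of $\Lambda$, $V$ and $\lambda$ if and only if $a/b\le2$.

For every $|a|>8/3$ there is a $b$ with $|b|>4/3$ and $a/b>2$. The number $8/3$ in (1) therefore cannot be increased.

## 7. Vacuum Energy Density and the Mass Gap

For a symmetric brane with $|\gamma|\le1$, the Planck mass can also be bounded from below. We have $\ell=2\int_0^\infty(w/p)\,d\tau$, and (6) gives

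$$\frac d{d\tau}\ln\frac wp=2v-\frac43\gamma\omega\ge2v-\frac43(1-v^2)\ge-\frac{25}{12}.$$

Integrating and using (14), we obtain

$$\frac{48}{25|\beta|}\,\frac{M^3}T\le M_4^2<\frac{2M^3}T.\tag{31}$$

By (10), the vacuum energy density inferred by a four-dimensional observer is

$$\mathcal E=3\lambda M_4^2=\frac{M_4^2}2\Big(U_0-\frac{\beta^2-1}6T^2\Big).\tag{32}$$

It is negative, and it is small only when the two terms nearly cancel. We therefore do not identify it with the observed dark energy.

Such a cancellation need not produce light massive fields. In the exponential model with $ab>0$ and $|a|\ge2/3$, the logarithmic derivative of $Ue^{2A}$ is $|a|+2v/3>0$, so $U_*=U_0$. If also $|a|<8/3$, then (14) and (30) keep all scalars and massive gravitons above a fixed multiple of $\sqrt{U_0}$ as $\lambda\to0$.

The couplings of [4], $a=-2$ and $b\approx-1.785$, lie in this range. For the exact symmetric solution with $\phi_0=0$ they give

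$$m_s^2>12|\lambda|+0.58\,\Lambda,\qquad m_1^2>18|\lambda|+4\Lambda+V^2.$$

## 8. Conclusion and Remarks

We have found all single AdS₄ branes of positive tension for a non-negative dilaton potential of bounded logarithmic slope. Under condition (1), a brane is stable exactly when the dilaton has an extremum on it, which happens exactly when $|T_\phi|>\frac43T$. The stable branes carry a massless graviton, with optimal gaps in the scalar and tensor towers. In particular, the model of [4] has an exact stable solution, although it differs from the configuration proposed there.

Our results concern linear mode stability, and say nothing about tunnelling or nonlinear effects. The singular ends are unavoidable in five dimensions. We required only normalizability for the scalars and the no-flux condition for the gravitons. A resolution of the ends may fix $\phi_0$ and $\lambda$, as happens for flat walls [17], and any new fields it introduces would need a separate analysis.
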